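\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
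\newtheorem{example}[proposition]{Example}

\title{Disconnected Hilbert schemes on weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Hartshorne's connectedness theorem does not extend to weighted projective spaces.
In every characteristic, a well-formed weighted projective space of dimension at least three with no weight equal to $1$ has infinitely many disconnected Hilbert schemes, and this persists after adjoining weights equal to $1$.
The first assertion comes from a general obstruction: if all Hilbert schemes of a normal projective variety of dimension at least three with class group $\ZZ$ are connected, then the ample generator of the class group is effective.
\end{abstract}

\maketitle

\section{Introduction}

Hartshorne \cite{Hartshorne} proved that the closed subschemes of $\PP^n$ with a given Hilbert polynomial form a connected family (other proofs appear in \cite{Pardue,PeevaStillman}).
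There are analogues for homogeneous ideals in exterior algebras \cite{PeevaStillman}, Veronese rings \cite{GMP}, Clements--Lindstr\"om rings \cite{MuraiPeeva}, and arbitrarily graded polynomial rings in two variables \cite{MaclaganSmith}.
Connectedness fails for toric Hilbert schemes, by work of Santos \cite{Santos}.
It also fails for Hilbert schemes of Grassmannians (Seong \cite{Seong}), of the Cayley plane (Jeon \cite{Jeon}), and of $\PP^2\times\PP^1$ (Cid-Ruiz \cite{CidRuiz}).
These results leave open the case of a weighted projective space
\[
\PP(w_0,\ldots,w_n)=\Proj\kk[x_0,\ldots,x_n],\qquad \deg(x_i)=w_i.
\]
Such a variety has the rational Chow groups of $\PP^n$.
So, unlike on a Grassmannian, the rational cycle class cannot separate two subschemes with the same Hilbert polynomial.
We know of no earlier answer to the question of whether the Hilbert schemes of weighted projective spaces are connected.
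We prove that, for most weights, they need not be.

We work over an algebraically closed field $\kk$ of any characteristic.
The weights $w_0,\ldots,w_n$ are \emph{well formed} if any $n$ of them have greatest common divisor $1$.
Every weighted projective space is isomorphic to one with well-formed weights.
We write $\Hilb_p(X)$ for the Hilbert scheme of subschemes of $X$ with Hilbert polynomial $p$.
When $\Cl(X)\cong\ZZ$, changing the polarization only relabels these schemes.

\begin{headthm}\label{thm:A}
Let $n\geq3$ and let $w_0,\ldots,w_n\geq2$ be well-formed weights.
Let $X$ be $\PP(w_0,\ldots,w_n)$, or $\PP(1,\ldots,1,w_0,\ldots,w_n)$ with any number of additional weights $1$.
Then $\Hilb_p(X)$ is disconnected for infinitely many polynomials $p$.
\end{headthm}

For example, $\Hilb_{24t-76}(\PP(2,2,3,3))$ is disconnected, where the polarization is given by the forms of degree $6$ (Example~\ref{ex:2233}).
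The theorem covers the Gorenstein Fano threefold $\PP(2,3,3,4)$.
It also covers every weighted projective space with isolated singularities and at least four singular points.
The case without weights $1$ is an instance of the following result.

\begin{headthm}\label{thm:B}
Let $X$ be a normal projective variety of dimension $n\geq3$ with $\Cl(X)\cong\ZZ$.
If the ample generator of $\Cl(X)$ is not effective, then $\Hilb_p(X)$ is disconnected for infinitely many polynomials $p$.
\end{headthm}

The bound $n\geq3$ is sharp in both theorems (Remark~\ref{rem:surfaces}).
For arbitrary weights, we obtain a necessary condition for all Hilbert schemes to be connected (Corollary~\ref{cor:criterion}).

\section{Proofs of the results}

Let $X\subset\PP^N=\Proj(R)$ be a projective variety, where $R$ is a standard graded polynomial ring.
Twists and Hilbert polynomials refer to the hyperplane class $H$.
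All points of parameter spaces are closed points, and we identify a subscheme with its point in the Hilbert scheme.
For $Y\subset Q$, we denote by $\II_{Y/Q}$ the ideal sheaf of $Y$ in $Q$.
Given polynomials $p$ and $q$, consider the closed subset
\[
\Fl_{p,q}(X):=\{(Y,Q)\mid Y\subset Q\}\;\subset\;\Hilb_p(X)\times\Hilb_q(X)
\]
and its projection $\pi:\Fl_{p,q}(X)\to\Hilb_p(X)$.

\begin{remark}\label{rem:Gotzmann}
We use Gotzmann's regularity and persistence theorems in the following form \cite{Gotzmann}, \cite[Appendix~C]{IarrobinoKanev}.
Let $e\geq1$ be at least the Gotzmann number of $q$.
\begin{enumerate}
\item For every $Q\in\Hilb_q(\PP^N)$, the sheaf $\II_{Q/\PP^N}$ is $e$-regular.
In particular, $Q$ is cut out by forms of degree $e$, and for $t\geq e$ the map $R_t\to\HH^0(\OO_Q(t))$ is a surjection onto a space of dimension $q(t)$.
\item The map $Q\mapsto\HH^0(\II_{Q/\PP^N}(e))$ is a closed embedding of $\Hilb_q(\PP^N)$ in the Grassmannian of subspaces $V\subset R_e$ of codimension $q(e)$.
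Its image consists of those $V$ for which $R_1V\subset R_{e+1}$ has codimension at least $q(e+1)$.
\end{enumerate}
Whenever $X$ and $q$ are given, we fix such an $e$, large enough that $X$ is cut out by forms of degree $e$.
It does not depend on $p$.
\end{remark}

We detect open and closed subsets by applying semicontinuity both to the ideal sheaf and to the structure sheaf.
This technique was used in \cite{CidRuiz} for a linear form on $\PP^2\times\PP^1$.
The divisors we need are usually not Cartier, so we apply it in degrees $e$ and $e+1$ and recover the divisor by persistence.
For infinitesimal comparisons between Hilbert-flag schemes and Hilbert schemes, see Kleppe \cite{Kleppe}.

\begin{proposition}\label{prop:characterization}
For $Y\in\Hilb_p(X)$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is $Q\in\Hilb_q(X)$ containing $Y$ such that $\HH^0(\OO_Q(t))\to\HH^0(\OO_Y(t))$ is bijective for $t=e,e+1$.
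\item[(ii)] For $t=e,e+1$, we have $h^0(\II_{Y/\PP^N}(t))\leq\dim R_t-q(t)$ and $h^0(\OO_Y(t))\leq q(t)$.
\end{enumerate}
These conditions define an open subset $U\subset\Hilb_p(X)$.
Each $Y\in U$ lies in exactly one $Q_Y\in\Hilb_q(X)$, and the map $Y\mapsto Q_Y$ is continuous.
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii):
By Remark~\ref{rem:Gotzmann}(1), the map $R_t\to\HH^0(\OO_Y(t))$ is a surjection onto a space of dimension $q(t)$.
So both inequalities hold with equality.

(ii) $\Rightarrow$ (i):
The exact sequence
\[
0\longrightarrow\HH^0(\II_{Y/\PP^N}(t))\longrightarrow R_t\longrightarrow\HH^0(\OO_Y(t))
\]
forces both inequalities to be equalities and the last map to be surjective.
Put $V_Y=\HH^0(\II_{Y/\PP^N}(e))$.
It has codimension $q(e)$, and $R_1V_Y\subset\HH^0(\II_{Y/\PP^N}(e+1))$ has codimension at least $q(e+1)$ in $R_{e+1}$.
By Remark~\ref{rem:Gotzmann}(2), the space $V_Y$ cuts out a subscheme $Q_Y\supset Y$ with Hilbert polynomial $q$.
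We have $Q_Y\subset X$, because $V_Y$ contains the equations of $X$ of degree $e$.
For $t=e,e+1$, the map $\HH^0(\OO_{Q_Y}(t))\to\HH^0(\OO_Y(t))$ is a surjection between spaces of dimension $q(t)$.
This proves (i).

If $Q\in\Hilb_q(X)$ contains $Y\in U$, then $\HH^0(\II_{Q/\PP^N}(e))\subset V_Y$.
These spaces have the same dimension, so $Q=Q_Y$.
The structure sheaf and the ideal sheaf of the universal subscheme are flat over $\Hilb_p(X)$, so (ii) is an open condition.
Finally, $\dim V_Y$ is constant on $U$.
By Grauert's theorem, $Y\mapsto V_Y$ is a morphism to the Grassmannian on each irreducible component of $U_{\mathrm{red}}$.
Hence $Y\mapsto Q_Y$ is continuous.
\end{proof}

\begin{corollary}\label{cor:clopen}
Let $\sC\subset\Fl_{p,q}(X)$ be open and closed.
Suppose that
\[
\HH^0(\II_{Y/Q}(t))=\HH^1(\II_{Y/Q}(t))=0\qquad\text{for all $(Y,Q)\in\sC$ and $t=e,e+1$}.
\]
Then $\pi(\sC)$ is open and closed in $\Hilb_p(X)$, and $\pi^{-1}(\pi(\sC))=\sC$.
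\end{corollary}

\begin{proof}
The set $\pi(\sC)$ is closed because $\pi$ is proper.
By hypothesis it is contained in $U$.
Over $U$, the map $\pi$ is bijective with continuous inverse $\sigma:Y\mapsto(Y,Q_Y)$.
Thus $\pi(\sC)=\sigma^{-1}(\sC)$ is open, and the last assertion follows as well.
\end{proof}

From now on, $X$ is normal of dimension $n$ with $\Cl(X)=\ZZ A$, where $H\sim LA$ for an integer $L>0$.
We regard an effective Weil divisor $D$ as the subscheme with ideal sheaf $\OO_X(-D)$.
Weighted projective spaces are of this kind.
If the weights are well formed, then $\HH^0(\OO_X(dA))$ is the space of forms of weighted degree $d$ (see \cite{BeltramettiRobbiano,Dolgachev}).

\begin{remark}\label{rem:divisors}
Let $Z\subsetneq X$ be a closed subscheme.
The double dual of $\II_{Z/X}$ is $\OO_X(-D)$ for an effective Weil divisor $D\subset Z$, which we call the \emph{divisorial part} of $Z$.
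The schemes $D$ and $Z$ agree in codimension one.
So the Hilbert polynomial of $Z$ determines the degree of $D$, and hence its class.
In particular, all members of $|dA|$ have the same Hilbert polynomial, and they are the only subschemes of $X$ with that polynomial.
\end{remark}

\begin{example}\label{ex:2233}
Let $X=\PP(2,2,3,3)$.
The forms of degree $6$ embed $X$ in $\PP^6$ as the join of a twisted cubic and a conic, and this join is cut out by quadrics.
Every $Q\in|3A|$ is a cone over the twisted cubic, isomorphic to $\PP(2,2,3)$.
Its Hilbert polynomial is
\[
q(t)=\frac{3t^2+5t+2}{2}=\binom{t+2}{2}+\binom{t+1}{2}+\binom{t}{2}+\binom{t-2}{1}+1+1,
\]
so we may take $e=6$.
For $m\geq4$, put
\[
p(t)=q(t)-q(t-2m)=6mt-6m^2+5m.
\]
By Remark~\ref{rem:divisors}, applied to $X$ and then to $Q$, the points of $\Fl_{p,q}(X)$ are the pairs with $Q\in|3A|$ and $Y\in|\OO_Q(2m)|$.
Since $Q$ is arithmetically Cohen--Macaulay and $2m>7$, Corollary~\ref{cor:clopen} applies to all of $\Fl_{p,q}(X)$.
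Hence these curves $Y$ form an open and closed subset of $\Hilb_p(X)$.

A member $Q'$ of $|2A|$ is a quadric cone, and a curve in $|\OO_{Q'}(3m)|$ has Hilbert polynomial $6mt-9m^2+6m$.
Its union with $3m^2-m$ isolated points is a point of $\Hilb_p(X)$ outside that subset.
Therefore $\Hilb_p(X)$ is disconnected.
For $m=4$ we get $p(t)=24t-76$.
\end{example}

In general, $Q$ may be badly singular, and isolated points do not suffice to match the Hilbert polynomials.
The next three lemmas address these two issues.
The first is the Enriques--Severi--Zariski lemma for a bounded family.

\begin{lemma}\label{lem:vanishing}
Consider a bounded family of coherent sheaves $\FF$ on $\PP^N$, with $N\geq3$, each of depth at least two at every closed point of its support.
There is $m_0$ such that $\HH^0(\FF(-m))=\HH^1(\FF(-m))=0$ for all $m\geq m_0$ and all $\FF$ in the family.
\end{lemma}

\begin{proof}
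Using uniform regularity bounds, choose exact sequences
\[
0\longrightarrow\mathscr E\longrightarrow\mathscr L_{N-3}\longrightarrow\cdots\longrightarrow\mathscr L_0\longrightarrow\FF\longrightarrow0
\]
in which the $\mathscr L_i$ are sums of line bundles and all terms range over bounded families.
By the Auslander--Buchsbaum formula, $\mathscr E$ is locally free.
So the duals $\mathscr E^\vee$ also form a bounded family.
For $i=0,1$ and $m\gg0$, the space $\HH^i(\FF(-m))$ injects into
\[
\HH^{N-2+i}(\mathscr E(-m))\;\cong\;\HH^{2-i}(\mathscr E^\vee(m-N-1))^\vee,
\]
which vanishes by Serre's theorem.
The bounds on $m$ are uniform in the family.
\end{proof}

\begin{lemma}\label{lem:maximal}
Assume that $n\geq3$, and that $|bA|$ is nonempty and consists of prime divisors.
Let $q$ be their Hilbert polynomial.
There is a polynomial $r$ with $\deg(r-q)\leq n-3$ and the following property.
The torsion-free sheaves of rank one on members of $|bA|$ with Hilbert polynomial $r$ form a nonempty bounded family, and all of them satisfy Serre's condition $S_2$.
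\end{lemma}

\begin{proof}
Order polynomials by their values at $t\gg0$.
Let $\Sigma$ be the set of torsion-free sheaves $\FF$ of rank one on members of $|bA|$ whose Hilbert polynomial $p_\FF$ satisfies $p_\FF\geq q$ and $\deg(p_\FF-q)\leq n-3$.
It contains the sheaves $\OO_Q$ for $Q\in|bA|$.
Each $\FF\in\Sigma$ embeds in its $S_2$-hull $\FF'$, with quotient of dimension at most $n-3$ (see \cite[\S1.1]{HuybrechtsLehn}).
Thus $\FF'\in\Sigma$ and $p_{\FF'}\geq p_\FF$, with equality only if $\FF=\FF'$.

We use Langer's boundedness theorem \cite[Theorem~4.4]{Langer}.
It says that a family of pure $S_2$ sheaves of fixed dimension on $\PP^N$ is bounded if the two leading coefficients of the Hilbert polynomials are fixed, the third is bounded below, and the slopes of subsheaves are bounded above.
The members of $\Sigma$ are slope semistable, since they have rank one on integral schemes.
Hence the $S_2$ members of $\Sigma$ form a bounded family, and they have only finitely many Hilbert polynomials.
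Let $r$ be the largest one.
If $\FF\in\Sigma$ and $p_\FF=r$, then $p_{\FF'}=r$ by maximality, so $\FF=\FF'$.
\end{proof}

Let $\Lambda=\QQ[\nabla]/(\nabla^{n+1})$ and $T=1-\nabla$.
We let $\nabla$ act on polynomials by $(\nabla f)(t)=f(t)-f(t-1)$.
The polynomials of degree at most $n$ then form a free $\Lambda$-module with basis $\chi(\OO_X(t))$.
For a coherent sheaf $\FF$ on $X$, define $[\FF]\in\Lambda$ by
\[
\chi(\FF(t))=[\FF]\cdot\chi(\OO_X(t)).
\]
This class is additive in exact sequences, and $[\FF(-c)]=T^c[\FF]$.
If $\FF$ has rank one on a prime divisor in $|dA|$, then $[\FF]\equiv(d/L)\nabla\pmod{\nabla^2}$.
The following factorization plays the role of Macaulay's binomial expansion of a Hilbert polynomial.

\begin{lemma}\label{lem:factorization}
Let $n\geq3$ and $0<a<b$ be integers.
Let $\mu,\nu\in\Lambda$ satisfy $\mu\equiv(a/L)\nabla$ and $\nu\equiv(b/L)\nabla$ modulo $\nabla^2$.
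For every sufficiently large and divisible integer $m$, there are positive integers $c_3,\ldots,c_n$ such that
\begin{equation}\label{eq:factorization}
1-\nu(1-T^{am})\;=\;\bigl(1-\mu(1-T^{bm})\bigr)\prod_{j=3}^n\bigl(1-\nabla^{j-1}(1-T^{c_j})\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We treat $m$ as a variable, and define $T^c=\sum_i(-1)^i\binom ci\nabla^i$ for a polynomial $c$.
Write
\[
\log\bigl(1-\nu(1-T^{am})\bigr)-\log\bigl(1-\mu(1-T^{bm})\bigr)=\sum_{k=2}^n\theta_k(m)\nabla^k.
\]
Each $\theta_k\in\QQ[m]$ vanishes at $m=0$.
It has degree at most $k-1$, because $\mu$ and $\nu$ are divisible by $\nabla$.
Expanding the first two terms gives
\[
\theta_2=0\qquad\text{and}\qquad\theta_3=-\frac{ab(b-a)}{2L}\,m^2+O(m).
\]
Similarly, for $j\geq3$, write
\[
\log\bigl(1-\nabla^{j-1}(1-T^c)\bigr)=\sum_{k=j}^n\varphi_{j,k}(c)\nabla^k.
\]
Each $\varphi_{j,k}\in\QQ[c]$ vanishes at $c=0$ and has degree at most $k-j+1$.
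Moreover, $\varphi_{j,j}(c)=-c$ and $\varphi_{j,j+1}(c)=\binom c2$.
Thus \eqref{eq:factorization} is equivalent to the recursion
\[
c_k=-\theta_k+\sum_{j=3}^{k-1}\varphi_{j,k}(c_j)\qquad(3\leq k\leq n).
\]
It defines polynomials $c_k\in\QQ[m]$ without constant term.
Their values at sufficiently divisible $m$ are integers.

We claim that $c_k$ has degree $2^{k-2}$ and positive leading coefficient.
This holds for $c_3=-\theta_3$.
Let $k\geq4$ and argue by induction.
The summand $\binom{c_{k-1}}2$ has degree $2^{k-2}$ and positive leading coefficient.
For $j\leq k-2$, the summand $\varphi_{j,k}(c_j)$ has degree at most $(k-j+1)2^{j-2}<2^{k-2}$.
Finally, $\deg\theta_k\leq k-1<2^{k-2}$.
This proves the claim, so all $c_k$ are positive for large $m$.
\end{proof}

We say that $Y$ has \emph{positive depth} if $\OO_Y$ has no nonzero subsheaf of finite length.
Let $Y\subset Q$ with $Q$ integral of dimension at least two.
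If $\II_{Y/Q}$ has depth at least two at all closed points, then $Y$ has positive depth, and the converse holds when $Q$ is normal.
Both statements follow from the local cohomology sequence of $0\to\II_{Y/Q}\to\OO_Q\to\OO_Y\to0$.

Call a subset $\sZ\subset\Hilb_p(X)$ \emph{separating} if it is open and closed, $\emptyset\neq\sZ\neq\Hilb_p(X)$, and its members have positive depth and codimension at least two in $X$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We show that $\Hilb_p(X)$ has a separating subset for infinitely many $p$.
The integers $d>0$ with $|dA|\neq\emptyset$ generate $\ZZ$ as a group.
Let $a\geq2$ be the smallest of them, and let $b>a$ be the smallest one not divisible by $a$.
Every member of $|aA|$ is a prime divisor.
So is every member of $|bA|$, since otherwise $b$ would be a sum of two multiples of $a$.
Let $q$ and $r$ be as in Lemma~\ref{lem:maximal}.
By Remark~\ref{rem:divisors}, the points of $\Hilb_q(X)$ are the members of $|bA|$.

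Choose $Q_0\in|bA|$ and a torsion-free sheaf $\FF_0$ of rank one on $Q_0$ with Hilbert polynomial $r$.
For some $\lambda_0>0$, there is an embedding $\FF_0(-\lambda_0)\hookrightarrow\OO_{Q_0}$.
Its image is the ideal of a subscheme $Y_0\subsetneq Q_0$.
For $m\geq1$, set
\[
\lambda=\lambda_0+am\qquad\text{and}\qquad p_m(t)=q(t)-r(t-\lambda).
\]
The polynomials $p_m$ have degree $n-2$ and are pairwise distinct.
Let $\sZ_m=\pi(\Fl_{p_m,q}(X))$.
This set is nonempty: it contains the subscheme of $Q_0$ with ideal $f\cdot\II_{Y_0/Q_0}$ for any nonzero $f\in\HH^0(\OO_{Q_0}(am))$.

Let $(Y,Q)\in\Fl_{p_m,q}(X)$.
Then $\II_{Y/Q}(\lambda)$ is torsion-free of rank one on $Q$ and has Hilbert polynomial $r$.
It therefore belongs to the bounded family of Lemma~\ref{lem:maximal}, which does not depend on $m$.
Since it is $S_2$ and $\dim Q\geq2$, it has depth at least two at all closed points of $Q$.
In particular, $Y$ has positive depth.
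By Lemma~\ref{lem:vanishing}, the hypothesis of Corollary~\ref{cor:clopen} holds on all of $\Fl_{p_m,q}(X)$ once $\lambda\geq m_0+e+1$.
Hence $\sZ_m$ is open and closed for $m\gg0$.

It remains to construct a point of $\Hilb_{p_m}(X)$ that does not have positive depth.
Choose $Q'\in|aA|$, and let $\mathscr M$ be the image of $\II_{Y_0/X}$ in $\OO_{Q'}$.
This ideal is nonzero because $\dim Y_0\leq n-2$.
The class $\iota=[\II_{Y_0/X}]$ is congruent to $1$ modulo $\nabla$, so it is a unit of $\Lambda$.
The classes
\[
\mu=\iota^{-1}[\mathscr M]\qquad\text{and}\qquad\nu=\iota^{-1}[\II_{Y_0/Q_0}]
\]
satisfy the hypotheses of Lemma~\ref{lem:factorization}.
Take $m$ large and divisible, and let $c_3,\ldots,c_n$ be given by that lemma.
A subscheme of $X$ has Hilbert polynomial $p_m$ if and only if its ideal sheaf has class
\begin{equation}\label{eq:target}
[\II_{Q_0/X}]+T^{am}[\II_{Y_0/Q_0}]\;=\;\iota\bigl(1-\nu(1-T^{am})\bigr).
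\end{equation}

We construct ideal sheaves $\II_2\supset\II_3\supset\cdots\supset\II_n$ on $X$.
Choose a nonzero section $g$ of $\OO_{Q'}(bm)$, and let $\II_2$ be the kernel of the surjection $\II_{Y_0/X}\to\mathscr M/g\mathscr M$.
As $Q'$ is integral, $g$ is a nonzerodivisor on $\mathscr M$, and so
\[
[\II_2]=\iota\bigl(1-\mu(1-T^{bm})\bigr).
\]
Given $\II_{j-1}$ with $3\leq j\leq n$, choose successively $s_1,\ldots,s_{j-1}\in\HH^0(\OO_X(1))$ and $s_j\in\HH^0(\OO_X(c_j))$ such that $s_i$ vanishes at no associated point of $\II_{j-1}/(s_1,\ldots,s_{i-1})\II_{j-1}$.
General sections have this property.
Put $\II_j=(s_1,\ldots,s_j)\II_{j-1}$.
Then
\[
[\II_{j-1}/\II_j]=\nabla^{j-1}(1-T^{c_j})\,[\II_{j-1}].
\]
By \eqref{eq:factorization}, the class of $\II_n$ equals \eqref{eq:target}.
So $\II_n$ defines a point $Y'\in\Hilb_{p_m}(X)$.
The subsheaf $\II_{n-1}/\II_n\subset\OO_{Y'}$ has class $c_n\nabla^n\neq0$, and hence is nonzero of finite length.
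Thus $Y'\notin\sZ_m$, and $\sZ_m$ is separating.
\end{proof}

To allow weights equal to $1$, we split off a Cartier divisor from a subscheme, as in Fogarty's work \cite{Fogarty}.

\begin{proposition}\label{prop:adjoin}
Let $v_1,\ldots,v_n$ be positive integers, not necessarily well formed, with $n\geq4$.
If some Hilbert scheme of $\PP(v_1,\ldots,v_n)$ has a separating subset, then so do infinitely many Hilbert schemes of $X=\PP(1,v_1,\ldots,v_n)$.
\end{proposition}

\begin{proof}
Dividing the $v_i$ by their greatest common divisor changes neither variety, and it makes the weights of $X$ well formed.
Let $x_0$ be the first coordinate, let $Q_0=V(x_0)\cong\PP(v_1,\ldots,v_n)$, and let $q$ be the Hilbert polynomial of $Q_0$.
By Remark~\ref{rem:divisors}, the points of $\Hilb_q(X)$ are the members of $|A|$.
The group $G$ of linear substitutions of the variables of weight $1$ acts transitively on them.
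The stabilizer $P$ of $Q_0$ is a parabolic subgroup, and in particular it is connected.

Polarize $Q_0$ by $H$, and let $\sW\subset\Hilb_s(Q_0)$ be separating.
Then $\deg s\leq n-3$.
For $\lambda>0$, put $p(t)=q(t)-q(t-\lambda)+s(t-\lambda)$.
For $D\in|\OO_{Q_0}(\lambda)|$ and $W\in\Hilb_s(Q_0)$, let $Y\subset Q_0$ be defined by $\OO_{Q_0}(-D)\cdot\II_{W/Q_0}$.
The exact sequence $0\to\OO_W(-D)\to\OO_Y\to\OO_D\to0$ holds in families, so this construction is a morphism
\[
\Phi:|\OO_{Q_0}(\lambda)|\times\Hilb_s(Q_0)\longrightarrow\Hilb_p(Q_0).
\]
It is bijective.
Indeed, by Remark~\ref{rem:divisors} applied to $Q_0$, the divisorial part $D$ of any $Y\in\Hilb_p(Q_0)$ belongs to $|\OO_{Q_0}(\lambda)|$.
So $D$ is Cartier, and $W$ is recovered from $\II_{W/Q_0}=\II_{Y/Q_0}\otimes\OO_{Q_0}(D)$.
Since $\Phi$ is proper, it is a homeomorphism.
Thus $\sW$ and its complement determine a partition $\Hilb_p(Q_0)=\sC_0\sqcup\sC_0'$ into nonempty closed subsets.
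The connected group $P$ preserves both.
As $G/P$ is complete, the sets
\[
\sC=G\cdot(\sC_0\times\{Q_0\})\qquad\text{and}\qquad\sC'=G\cdot(\sC_0'\times\{Q_0\})
\]
are closed, and they partition $\Fl_{p,q}(X)$.

The sheaves $\II_{W/Q_0}$ with $W\in\sW$ form a bounded family.
They have depth at least two at all closed points of $Q_0$, because $Q_0$ is normal and $W$ has positive depth.
For $(Y,Q)\in\sC$, the sheaf $\II_{Y/Q}$ is a $G$-translate of some $\II_{W/Q_0}(-\lambda)$ with $W\in\sW$.
Hence $Y$ has positive depth, and by Lemma~\ref{lem:vanishing} we may apply Corollary~\ref{cor:clopen} to $\sC$ for all $\lambda\gg0$.
It shows that $\pi(\sC)$ is open, closed, and disjoint from the nonempty set $\pi(\sC')$.
Since $\deg p=n-2$, the set $\pi(\sC)$ is separating.
Different values of $\lambda$ give different polynomials $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
There is no nonzero form of degree $1$ on $\PP(w_0,\ldots,w_n)$, so the ample generator of its class group is not effective.
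The proof of Theorem~\ref{thm:B} gives separating subsets in infinitely many of its Hilbert schemes.
Now apply Proposition~\ref{prop:adjoin} once for each additional weight $1$.
\end{proof}

\begin{remark}\label{rem:surfaces}
If $X$ is a normal projective surface with $\Cl(X)=\ZZ A$, such as $\PP(2,3,5)$, then every nonempty $\Hilb_p(X)$ is connected.
The argument is essentially Fogarty's \cite{Fogarty}.
We may assume that $\deg p\leq1$.
By Remark~\ref{rem:divisors}, the polynomial $p$ determines the class $dA$ of the divisorial part and the colength $k$ of the ideal sheaf in its double dual.
So there is a surjective morphism $|dA|\times\Quot^k\to\Hilb_p(X)$, where $\Quot^k$ parametrizes the subsheaves of colength $k$ in $\OO_X(-dA)$.
The projectivization of the universal subsheaf on $X\times\Quot^k$ has nonempty connected fibers over $X\times\Quot^k$, and it maps onto $\Quot^{k+1}$.
By induction, every $\Quot^k$ is connected.
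\end{remark}

\begin{remark}
Theorem~\ref{thm:B} also applies to some smooth varieties.
Over $\mathbb C$, a general complete intersection of four forms of degree $6$ in $\PP(2,2,2,2,3,3,3,3)$ avoids the singular locus and is a smooth threefold.
By Mori's results on weighted complete intersections \cite[\S3]{Mori}, its Picard group is freely generated by the sheaf of weighted degree $1$, which has no nonzero sections.
\end{remark}

We end with a necessary condition for arbitrary weights.
We do not claim that it is sufficient; for example, it imposes nothing on the threefolds $\PP(1,w_1,w_2,w_3)$.

\begin{corollary}\label{cor:criterion}
Let $X$ be a weighted projective space of dimension $n\geq3$ all of whose nonempty Hilbert schemes are connected.
Then the following operation can be performed $n-2$ times in succession, starting from $X$: pass to well-formed weights, and delete a weight equal to $1$.
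\end{corollary}

\begin{proof}
Otherwise, the process stops at a well-formed weighted projective space of dimension at least three with no weight equal to $1$.
By the proof of Theorem~\ref{thm:B}, one of its Hilbert schemes has a separating subset.
Reversing the steps with Proposition~\ref{prop:adjoin} produces a disconnected Hilbert scheme of $X$.
\end{proof}

\end{document}
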